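\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bfA}{\mathbf A}

\title{High-Dimensional Geometric Streaming over the Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woodruff and Yasuda \cite{WY22} (FOCS 2022) showed that convex hulls, widths, ellipsoidal roundings and $\ell_p$ subspace sketches of $n$ points in $\R^d$ can be maintained in one pass with $\poly(d,\log n)$ space and distortion, provided that the coordinates are small integers. For real inputs, their bounds and those of later work depend on a condition number. We show that this dependence cannot be removed, and we determine what is possible without it.

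For $2\le q<p\le\infty$ and $d^{\omega(1)}\le n\le 2^{d^{o(1)}}$, the optimal distortion of a one-pass $\ell_p$ subspace sketch that stores $d^{q/2+o(1)}$ points and bits is $n^{1/q-1/p\pm o(1)}$. Earlier lower bounds were at most $\sqrt d$. For long streams, the space $s$ and the optimal $\ell_\infty$ distortion $\Delta$ satisfy
\[
\log s\cdot\log\Delta=\Theta(d)
\]
up to a factor of $(\log\log s)^2$, where the upper bound comes from a new algorithm. Polynomial space thus forces distortion $2^{\Omega(d/\log d)}$, whereas two passes achieve distortion $2\sqrt d$ with $O(d^2)$ points. The lower bounds also hold for mergeable summaries of small integer inputs.

On the other hand, integrality can be replaced by any finite encoding. If the points come from a known set of $2^b$ vectors, for instance floating point vectors, then $\poly(d,b,\log n)$ bits suffice for distortion $2\sqrt d$ in one pass, whatever the condition number.
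\end{abstract}

\section{Introduction}

A basic task in geometric data analysis is to summarize the shape of a point set $a_1,\dots,a_n\in\R^d$, the rows of a matrix $\bfA$, in one pass. In fixed dimension this is well understood. The $\eps$-kernels of \cite{AHV04} approximate the extent of the points in every direction, and \cite{Cha06} maintains one for arbitrary real inputs by storing a number of points that depends only on $\eps$ and $d$. This number is exponential in $d$, and \cite{AS15} showed that polynomial space requires a distortion of $d^{\Omega(1)}$.

The work of \cite{WY22} showed that polynomial distortion is also sufficient for integer matrices with entries bounded by $\poly(n)$. Their coreset has $O(d\log n)$ rows and preserves $\|\bfA x\|_\infty$ for all $x$ up to a factor of $O(\sqrt{d\log n})$. It yields algorithms for width, convex hulls, L\"owner--John ellipsoids and many other problems. For real matrices, $\log n$ becomes $\log(n\kappa)$ for an online condition number $\kappa$. Similar parameters appear in \cite{MMO22,MMO24,EKM+24}. This leaves the high-dimensional analogue of the theorem of \cite{Cha06} unresolved:
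\begin{center}
\emph{Can one pass achieve $\poly(d,\log n)$ distortion on every input while storing $\poly(d,\log n)$ points?}
\end{center}

There were reasons to hope so. The answer is yes for minimum enclosing balls \cite{AS15,GHM26}, and for $\ell_p$ subspace embeddings with constant $p$ \cite{CP15,WY22}. A dependence on $\kappa$ was known to be necessary only for algorithms that never discard a row \cite{WY22} or that update ellipsoids monotonically \cite{MMO24}. For general algorithms, the best lower bound on the distortion was about $\sqrt d$ \cite{WY22,EKM+24}, which already holds offline.

\subsection{Our Contributions}

We answer the question in the negative, find the optimal trade-offs, and extend the positive result of \cite{WY22} to every finite encoding of the rows. Table \ref{tab} summarizes the case of $\ell_\infty$.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
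Input & Size & Distortion & \\
\midrule
integer & $d\log n$ & $\le\sqrt{d\log n}$ & \cite{WY22}\\
real & $d\log(n\kappa)$ & $\le\sqrt{d\log(n\kappa)}$ & \cite{WY22}\\
integer & $o(n)$ bits & $\ge\sqrt{d/\log n}$ & \cite{WY22}\\
\midrule
real & $d^{q/2+o(1)}$ & $=n^{1/q\pm o(1)}$ & Theorem \ref{thm:exponent}\\
real & $n^{1/h}/\log n$ & $\ge(d/\log n)^{h/2}$ & Theorem \ref{thm:stairs}\\
real, $n=2^d$ & $s$ & $\ge 2^{\Omega(d/\log s)}$ & Theorem \ref{thm:long}\\
real, any $n$ & $s$ & $\le 2^{O(d(\log\log s)^2/\log s)}$ & Theorem \ref{thm:long}\\
real, two passes & $d^2$ & $\le\sqrt d$ & Corollary \ref{cor:two}\\
$b$ bits per row & $\poly(d,b,\log n)$ bits & $\le\sqrt d$ & Theorem \ref{thm:finite}\\
\bottomrule
\end{tabular}
\caption{Streaming $\ell_\infty$ subspace sketch, in one pass unless stated otherwise. Constant factors are suppressed, and $q$ and $h$ are constants.}
\label{tab}
\end{table}

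\subsection{Optimal Trade-offs for Real Inputs}

One unrestricted real register can encode a whole stream, so a space bound for real inputs has to say what is stored. We charge one unit for an input row, regardless of its precision.

\begin{Definition}[Size]
A \emph{summary of size $s$} is a list of at most $s$ input rows, stored exactly, together with $s\lceil\log n\rceil$ arbitrary bits. A streaming algorithm has size $s$ if it holds such a summary between updates. Computation, randomness and the position in the stream are free.
\end{Definition}

This covers coresets with weights of bounded precision, as well as all algorithms whose memory is measured in bits. For deterministic coreset algorithms we can even allow unlimited auxiliary memory (Remark \ref{rem:det}).

\begin{Definition}[Subspace sketch \cite{LWW21}]
An \emph{$\ell_p$ subspace sketch} with distortion $\Delta$ computes from its final summary a function $Q$ such that, for each $x\in\R^d$, we have $\|\bfA x\|_p\le Q(x)\le\Delta\|\bfA x\|_p$ with probability at least $2/3$.
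\end{Definition}

Our lower bounds hold for this ``for each'' guarantee, while our algorithms are correct for all $x$ at once.

There is a naive way to sketch $\ell_p$ in small space. For constant $q\ge2$, Lewis weight sampling \cite{CP15} and merge-and-reduce give a one-pass $\ell_q$ sketch of size $d^{q/2}\poly\log n$ and constant distortion on all real inputs \cite{WY22} (see \cite{WWXZ26} for sharper bounds on integer inputs). By H\"older's inequality, it is an $\ell_p$ sketch with distortion $O(n^{1/q-1/p})$ for $p>q$. Offline, or in a stream of small integers, \cite{WY22} reduce this to roughly $d^{\frac12(1-\frac qp)}$ by reweighting the rows. We show that for real inputs the naive exponent is optimal.

\begin{Theorem}[Optimal Exponents]\label{thm:exponent}
Fix $2\le q<p\le\infty$, and let $d\to\infty$ with $d^{\omega(1)}\le n\le2^{d^{o(1)}}$. Every one-pass $\ell_p$ subspace sketch of size $d^{q/2+o(1)}$ has distortion at least $n^{1/q-1/p-o(1)}$.
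\end{Theorem}

For example, an algorithm that stores $d\poly\log n$ points cannot approximate their convex hull much better than the factor $\sqrt n$ given by the ellipsoid of $\bfA^\top\bfA$.

When the space is a power of $n$, the standard approach is merge-and-reduce with constant depth, in which the distortion compounds at each level \cite{CDW18,IMOR20}. This compounding is necessary.

\begin{Theorem}[Optimality of Merge-and-Reduce]\label{thm:stairs}
For every integer $h\ge1$ there is $c_h>0$ such that a one-pass $\ell_\infty$ subspace sketch of size at most $c_hn^{1/h}/\log n$ has distortion at least $\frac12(d/(8\ln n))^{h/2}$. Size $O_h(n^{1/h}d\log d)$ suffices for distortion $(2\sqrt d)^{h-1}$.
\end{Theorem}

The distortion does not grow with $n$ forever, and we determine where it stops.

\begin{Theorem}[Long Streams]\label{thm:long}
There are constants $c,C>0$ such that the following hold for $d^C\le s\le2^d$.
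\begin{itemize}
\item For $n=2^d$, every one-pass $\ell_\infty$ subspace sketch of size $s$ has distortion at least $\frac14\,2^{cd/\log s}$.
\item For every $n$, a deterministic one-pass algorithm of size $s$ maintains a coreset $S\subseteq[n]$ with
\[
\|\bfA|_Sx\|_\infty\le\|\bfA x\|_\infty\le2^{Cd(\log\log s)^2/\log s}\,\|\bfA|_Sx\|_\infty\qquad\text{for all }x\in\R^d.
\]
\end{itemize}
\end{Theorem}

We do not know whether the factor $(\log\log s)^2$ is needed. A convex body that approximates the symmetric convex hull of the rows gives an $\ell_\infty$ sketch through its support function. Hence these lower bounds apply to convex hulls and to ellipsoidal rounding. They apply even to estimating the width, which is a single number (Corollary \ref{cor:width}).

\subsubsection{Techniques for the Lower Bound}

\paragraph{A Strawman Solution.}
The known lower bounds \cite{AS15,WY22} send a random half of $N$ nearly orthogonal vectors in $\R^D$ and then query one of them. This gives a gap of about $\sqrt{D/\log N}$. Tensoring $h$ copies would use $D^h$ dimensions, so the gap would stay below the square root of the dimension. No argument that cuts the stream only once can do better, since small coresets of distortion $O(\sqrt d)$ exist.

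\paragraph{Our Approach.}
Suppose that the stream could apply a linear map to all earlier points. After sending the random vectors, project them onto one of the $N$ directions. Their hull becomes a segment whose length the algorithm knows only up to a factor of $\sqrt{D/\log N}$. Move this segment into a second copy of $\R^D$. The first copy is now free again, so we can produce $N$ such segments and use them as the vectors of a second instance. After $h$ levels the gaps have multiplied while the dimensions have only added. Finally, applying a map to the past is the same as applying its inverse to the future, so insertions suffice, at the price of a huge condition number.

The analysis is a hybrid argument with one \textsf{INDEX} instance per level. An argument of this kind is used in \cite{GHM26} to obtain a constant gap for minimum enclosing balls. The new ingredient here is the geometry that makes the gaps multiply.

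\subsubsection{Techniques for Long Streams}

The kernels of \cite{Cha06} recurse on the dimension, one dimension at a time. We remove $D\approx\log s/\log\log s$ dimensions at a time. We keep a net of the projections to $D$ coordinates, and when a point is replaced by a nearby one we pass a residual to the remaining coordinates. The hull keeps growing, so the replacement may itself be replaced, and every such step adds to the error. A determinant potential lets us limit these chains to $\poly(D)$ steps, however long the stream is.

\subsection{Arbitrary Finite Encodings}

The rows of our hard instance have long descriptions. Between this instance and small integers lie inputs such as floating point numbers with $O(\log n)$-bit exponents. These are short, but $\log\kappa$ can be polynomial in $n$, and then the bounds of \cite{WY22} are vacuous. We show that a short description is all that is needed.

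\begin{Theorem}[Polynomial Space for Every Encoding]\label{thm:finite}
Let $U\subseteq\R^d$ be any known set of at most $2^b$ vectors, where $b\ge1$. For streams of rows from $U$, a deterministic one-pass algorithm maintains an $\ell_\infty$ coreset of distortion $2\sqrt d$. It stores $O(bd^3\log d\log n)$ elements of $U$ and $O(bd^2\log^2n)$ further bits.
\end{Theorem}

The algorithm tries to forecast the future hull. A correct forecast serves as a preconditioner, with which an interval of the stream can be summarized directly from its rows, so errors do not compound. We make forecasts at $\log n$ time scales, using multiplicative weights with sleeping experts \cite{FSSW97} over the $2^{O(bd)}$ candidate hulls. The weights have to be recomputed from a small memory, and we arrange that forgetting part of the history is harmless. The method extends to $\ell_p$ (Corollary \ref{cor:lp}). Our upper bounds concern the memory held between updates. In particular, this algorithm uses exhaustive search and does not run in polynomial time.

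\subsection{Mergeable Summaries}

A summary is \emph{mergeable} \cite{ACH+13} if the summaries of two sets of rows can be combined into a summary of their union, with the size and distortion guarantees holding along any binary tree of merges. We allow shared randomness.

\begin{Theorem}[Mergeable Summaries]\label{thm:merge}
The lower bounds of Theorems \ref{thm:exponent}, \ref{thm:stairs} and \ref{thm:long} hold for mergeable summaries, even for integer matrices with entries bounded by $\poly(n)$.
\end{Theorem}

Thus at size $O(d\log n)$, where a streaming algorithm achieves distortion $O(\sqrt{d\log n})$, a mergeable summary needs distortion $n^{1/2-o(1)}$. The sketches of \cite{WY22} can be combined across servers, but no way of doing so preserves their guarantees along arbitrary merge trees. By contrast, deterministic streaming algorithms for total symmetric functions can always be made mergeable with polynomial overhead \cite{FMS+10}.

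\section{Preliminaries}

\subsection{Notation}

We assume $n\ge d\ge2$, and $\log$ has base $2$. For a finite set $S$ of vectors, let $K(S)=\operatorname{conv}(\{0\}\cup S\cup-S)$ and $\|x\|_S=\max_{a\in K(S)}\ip{a,x}$. Then $K(S)\subseteq\lambda K(T)$ if and only if $\|x\|_S\le\lambda\|x\|_T$ for all $x$. For a linearly independent set $B$, let $P(B)$ be the set of its linear combinations with coefficients in $[-1,1]$. A \emph{maximum volume basis} of $S$ is a basis $B\subseteq S$ of the span of $S$ that maximizes the volume of $P(B)$. By Cramer's rule,
\begin{equation}\label{eq:basis}
K(S)\subseteq P(B)\subseteq dK(B).
\end{equation}

\subsection{\textsf{INDEX}}

We use a standard quantitative form of the \textsf{INDEX} lower bound \cite{KNR99}.

\begin{Lemma}\label{lem:index}
Let $Z\in\{0,1\}^N$ and $c\in[N]$ be independent and uniform, and let $\sigma(Z)$ take at most $2^M$ values, where $M>0$. For every Boolean function $f$,
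\[
\bigl|\Pr\{f(\sigma,c)=1\mid Z_c=1\}-\Pr\{f(\sigma,c)=1\mid Z_c=0\}\bigr|<\sqrt{2M/N}.
\]
\end{Lemma}
\begin{proof}
The mutual informations $I_j=I(Z_j;\sigma)$ sum to at most $M\ln2$ nats. By Pinsker's inequality, the laws of $\sigma$ given $Z_j=0$ and given $Z_j=1$ are within $\sqrt{2I_j}$ in total variation. Now average over $j$.
\end{proof}

\subsection{Coresets with a Known Preconditioner}

The next lemma is the usual volume argument for rounding polytopes \cite{Kha96}, run online in the manner of \cite{WY22}.

\begin{Lemma}\label{lem:local}
Let $B\subseteq\R^d$ be linearly independent and let $0<\eps\le1$. Given a stream of rows in $P(B)$, start with $S=\varnothing$ and add a row $a$ to $S$ whenever $a\notin2\sqrt d\,K(S\cup\eps B)$. Then every row lies in $2\sqrt d\,K(S\cup\eps B)$, and $|S|=O(d\log(d/\eps))$.
\end{Lemma}
\begin{proof}
The containment is immediate. Work in the basis $B$ and let $r=|B|$. Let $M$ maximize the determinant among convex combinations of the matrices $vv^\top$ for $v\in S\cup\eps B$. Initially $\det M\ge(\eps^2/r)^r$, and always $\det M\le(\operatorname{tr}M/r)^r\le1$. Since $x^\top Mx\le\|x\|_{S\cup\eps B}^2$, the ellipsoid $\{v:v^\top M^{-1}v\le1\}$ lies in $K(S\cup\eps B)$. So an added row has $a^\top M^{-1}a>4d$. For $\theta=1/(2d)$,
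\[
\det\bigl((1-\theta)M+\theta aa^\top\bigr)=(1-\theta)^{r-1}(1-\theta+\theta a^\top M^{-1}a)\det M\ge\tfrac54\det M.
\]
Hence $|S|\le r\log_{5/4}(r/\eps^2)$.
\end{proof}

Taking $\eps=1$ and a maximum volume basis $B$ shows that every matrix has an $\ell_\infty$ coreset with $O(d\log d)$ rows and distortion $2\sqrt d$.

\section{Lower Bounds}

All of our lower bounds follow from one theorem.

\begin{Theorem}\label{thm:master}
Let $2<p\le\infty$, and let $s,h,N$ be positive integers with $N\ge216\,sh^2\lceil\log n\rceil$ and $N^h\le n$. Every one-pass $\ell_p$ subspace sketch of size $s$ has distortion
\begin{equation}\label{eq:master}
\Delta>\frac12\left(\frac{d}{8hN^{2/p}\ln N}\right)^{h/2}.
\end{equation}
The same holds for mergeable summaries of integer matrices with entries bounded by $d^{O(h)}$.
\end{Theorem}

\subsection{The Hard Instance}

We may assume that the fraction in parentheses in \eqref{eq:master} exceeds $1$. Then $h<d/8$, so $D=\lfloor(d-1)/h\rfloor\ge d/(2h)$. Let $\mu=2\sqrt{(\ln N)/D}$ and $\rho=N^{1/p}\mu$. We have $\rho<1$, and it suffices to show that $\Delta>\rho^{-h}/2$.

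Fix $u_1,\dots,u_N\in\{\pm1\}^D$ with $|\ip{u_i,u_j}|\le\mu D$ for $i\ne j$. These exist because, by Hoeffding's inequality, a random pair violates the bound with probability at most $2/N^2$.

Consider the complete $N$-ary tree of height $h$. Its nodes are strings over $[N]$, and the nodes of each depth are ordered lexicographically. Every internal node $w$ draws an independent uniform $c(w)\in[N]$, and its child $wc(w)$ is called \emph{special}. Let $w_0,w_1,\dots,w_h$ be the path of special children from the root $w_0$. Define values
\[
\tau_{w_0}=1,\qquad\tau_{wj}=\tau_w\ip{u_j,u_{c(w)}}.
\]
Then $\tau_{w_h}=D^h$. A leaf whose path contains no special node has $|\tau_v|\le(\mu D)^h$, so the values of all such leaves have $\ell_p$ norm at most $(\rho D)^h$.

We now realize the values as inner products with one query, without revealing $c(w)$ until the subtree of $w$ has passed. Say that $w$ \emph{precedes} $v$ if all leaves below $w$ come before all leaves below $v$.

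\begin{Lemma}\label{lem:realize}
There are vectors $g_v\in\R^d$ for the nodes $v$ and a query $x\in\R^d$, all functions of $c(\cdot)$, such that:
\begin{itemize}
\item $g_v$ depends only on the $c(w)$ for which $w$ precedes $v$;
\item the vector $(\ip{g_v,x}-\tau_v)_v$, indexed by the leaves, has $\ell_p$ norm at most $(\rho D)^h/4$.
\end{itemize}
\end{Lemma}
\begin{proof}
Use $1+hD\le d$ coordinates, split into a block $0$ of dimension one and blocks $1,\dots,h$ of dimension $D$. Let $\iota_\ell$ place a vector in block $\ell$. Let $g_{w_0}$ be the unit vector of block $0$, and set $x_0=1$. Let $r(w)$ be the position of $w$ among the nodes of its depth, and let $\Lambda$ be large. For $\ell=1,\dots,h$, with $w$ and $w'$ ranging over depth $\ell-1$, define
\begin{align*}
g_{wj}&=\Lambda^{r(w)}\Bigl(\iota_\ell u_j-\sum_{w'<w}\Lambda^{-r(w')}\ip{u_j,u_{c(w')}}\,g_{w'}\Bigr),&
x_\ell&=\sum_{w'}\Lambda^{-r(w')}\ip{g_{w'},x}\,u_{c(w')}.
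\end{align*}
The vectors $g_{w'}$ are supported on the blocks before $\ell$, so $x_\ell$ is well defined. The first property follows by induction on the depth, since every $w'<w$ precedes $wj$. For the second, the terms with $w'<w$ cancel and
\[
\ip{g_{wj},x}=\sum_{w'\ge w}\Lambda^{r(w)-r(w')}\ip{g_{w'},x}\ip{u_j,u_{c(w')}}.
\]
By induction on the depth, $\ip{g_v,x}\to\tau_v$ as $\Lambda\to\infty$. There are finitely many choices of $c(\cdot)$, so one $\Lambda$ works for all of them.
\end{proof}

\subsection{The Hybrid Argument}

\begin{proof}[Proof of Theorem \ref{thm:master} for streaming algorithms]
Give every non-root node an independent fair coin. For $0\le k\le h$, define a distribution $\mathcal D_k$ as follows. The nodes $w_1,\dots,w_k$ are on, all other special nodes are off, and every non-special node is on or off according to its coin. The stream visits the leaves in order. At a leaf $v$ it contains $g_v$ if all non-root nodes on the path to $v$ are on, and $0$ otherwise. We pad it with zero rows to length $n$.

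Suppose that $\Delta\le\rho^{-h}/2$, and consider the test that accepts if $Q(x)\ge\frac23D^h$. Under $\mathcal D_h$ we have $\|\bfA x\|_p\ge\frac34D^h$. Under $\mathcal D_0$ we have $\Delta\|\bfA x\|_p\le\frac54\Delta(\rho D)^h\le\frac58D^h$. So the acceptance probabilities $\pi_k$ under $\mathcal D_k$ satisfy $\pi_h-\pi_0\ge1/3$. We reach a contradiction by showing that $|\pi_{k+1}-\pi_k|<1/(6h)$.

Fix $c(w_0),\dots,c(w_{k-1})$, and hence $w=w_k$. Let $Z\in\{0,1\}^N$ be the coins of the children of $w$, and write $c=c(w)$. Modify $\mathcal D_k$ so that the special child of $w$ also obeys its coin. Conditioning on $Z_c=0$ gives $\mathcal D_k$, and conditioning on $Z_c=1$ gives $\mathcal D_{k+1}$. Now fix all randomness other than $Z$ and $c$, including that of the algorithm.

Cut the stream after the last leaf below $w$. The node $w$ precedes no leaf before the cut, so the vectors $g_v$ of these leaves are fixed. Which of them appear depends only on $Z$. Hence the summary at the cut is a function $\sigma(Z)$. Each of its $s$ slots is empty, zero, or one of at most $n$ fixed vectors, so $\sigma$ takes at most $2^M$ values for $M=3s\lceil\log n\rceil$. The rows after the cut and the query $x$ depend only on $c$. The outcome of the test is therefore a function of $(\sigma(Z),c)$, and Lemma \ref{lem:index} gives
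\[
|\pi_{k+1}-\pi_k|<\sqrt{2M/N}\le\frac1{6h}.\qedhere
\]
\end{proof}

In a merge tree, the summary of a subtree is built without seeing the other subtrees. This allows us to replace the growing scales $\Lambda^{r(w)}$ by a single random mask for each level.

\begin{proof}[Proof of Theorem \ref{thm:master} for mergeable summaries]
Let $T=24d^4$. For $\ell\in[h]$, let $G_\ell$ be a $(1+(\ell-1)D)\times D$ matrix with independent uniform entries in $[T^\ell]$. Keep $g_{w_0}$ and $x_0$ as before, and for $w$ of depth $\ell-1$ set
\[
F_w=G_\ell+g_wu_{c(w)}^\top,\qquad g_{wj}=(F_wu_j,\,u_j),\qquad x_\ell=-G_\ell^\top(x_0,\dots,x_{\ell-1}).
\]
Here a vector $g_v$ of depth $\ell$ is written in the blocks $0,\dots,\ell$. The terms with $G_\ell$ cancel in $\ip{g_{wj},x}$, so $\ip{g_v,x}=\tau_v$ exactly. By induction, a vector of depth $\ell$ has integer entries of magnitude at most $2DT^\ell$.

We use the same distributions $\mathcal D_k$ and the same test, with a binary merge tree that refines our tree. To compare $\mathcal D_k$ and $\mathcal D_{k+1}$, define $w,Z,c$ as above, let $\ell=k+1$, and fix all randomness other than $Z$, $c$ and $G_\ell$. This fixes $g_w$. Replace $G_\ell$ by $F-g_wu_c^\top$, where $F$ has the law of $G_\ell$ and is independent of $(Z,c)$. For each $(Z,c)$, this changes the law of $G_\ell$ by at most
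\[
dD\cdot\frac{2DT^{\ell-1}}{T^\ell}\le\frac1{12d}
\]
in total variation. (If an input becomes invalid, let the test reject.) Now $F_w=F$. Once we also fix $F$, the vectors $g_v$ below $w$ are fixed, so the summary of the subtree of $w$ is a function of $Z$ with at most $2^M$ values. All other rows and the query depend only on $c$. By Lemma \ref{lem:index}, $|\pi_{k+1}-\pi_k|<\frac1{6h}+\frac2{12d}\le\frac1{3h}$, which again contradicts $\pi_h-\pi_0\ge1/3$.
\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
We may assume $s\ge d^{q/2}$. Let $N=216s\lceil\log n\rceil^3=d^{q/2+o(1)}$ and
\[
h=\lfloor\log n/\log N\rfloor=(2/q-o(1))\log n/\log d.
\]
The fraction in \eqref{eq:master} is $d^{1-q/p-o(1)}$, so $\Delta\ge n^{1/q-1/p-o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stairs}]
For the lower bound, take $N=\lfloor n^{1/h}\rfloor$ and use $h\ln N\le\ln n$. For the upper bound, let $k=O(d\log d)$ be the size of the coreset described after Lemma \ref{lem:local}. Keep $h$ buffers of $k\lceil n^{1/h}\rceil$ rows. When one of the first $h-1$ buffers fills, move a coreset of it, padded to $k$ rows, to the next buffer and empty it. The last buffer receives at most $n^{1/h}$ rows, and each row is compressed at most $h-1$ times.
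\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:long}]
Let $N=216sd^3$ and $h=\lfloor d/(32\ln N)\rfloor$. Then $N^h\le2^d$, and Theorem \ref{thm:master} gives $\Delta>2^{h-1}$, which is trivial if $h=0$. Finally, $\ln N=O(\log s)$.
\end{proof}

In all three cases $d^{O(h)}=\poly(n)$, which proves Theorem \ref{thm:merge}.

\begin{Corollary}[Width]\label{cor:width}
If also $2(N^h+d)\le n$, then the streaming bound of Theorem \ref{thm:master} with $p=\infty$ holds for approximating the width of $n$ points.
\end{Corollary}
\begin{proof}
Send each row of the unpadded instance with both signs. Then send $\pm Rf_1,\dots,\pm Rf_{d-1}$ for an orthonormal basis $f_i$ of $x^\perp$, and pad with zeros. The width is at most $2\|\bfA x\|_\infty/\|x\|_2$. It tends to this value as $R\to\infty$, because the minimizing directions tend to $\pm x/\|x\|_2$. For large $R$, the test thus works with $Q(x)$ replaced by $\|x\|_2/2$ times the estimated width. The new points come last and depend only on $c(\cdot)$, so the hybrid argument is unchanged.
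\end{proof}

\begin{Remark}\label{rem:det}
Consider a deterministic algorithm with unlimited auxiliary memory, which maintains an unweighted coreset of at most $s$ rows and cannot reinstate a discarded row. Take $N=s+1$ and send $g_v$ for every leaf. When the subtree of $w$ ends, choose $c(w)$ to be a child with no stored leaf below it, as Lemma \ref{lem:realize} permits. No leaf of the final coreset has a special node on its path. So \eqref{eq:master} holds with $p=\infty$ whenever $N^h\le n$.
\end{Remark}

\section{Coresets for Streams of Unbounded Length}

\subsection{Nets with Short Replacement Chains}

\begin{Lemma}\label{lem:net}
For $D\ge2$ there are $L=D^{O(1)}$, $m=D^{O(D)}$ and a deterministic rule that maintains a list $Q$ of at most $m$ points of a stream in $\R^D$, with $O(\log D)$ further bits per point, such that the following hold. Let $\eps=1/(2DL)$, and let $Q^+$ be the list after the new point is appended.
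\begin{itemize}
\item A point $q$ dropped from $Q^+$ has a \emph{successor} $q'$ that stays in the list, with $q-q'\in\eps K(Q^+)$.
\item Every chain of successors has at most $L$ steps.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $\theta=1/(2D)$, $\gamma=\eps/(8\sqrt D)$ and $m=\lfloor(3/\gamma)^D\rfloor$. Choose an integer $L=O(D^3)$ with
\[
D\log\bigl(1+(m+1)/\gamma^2\bigr)\le L-1,
\]
which is possible because the left side is $O(D^2\log(DL))$.

\paragraph{The rule.}
For $q\in Q^+$, let $A_q$ be the sum of $pp^\top$ over $q$ and the older points of $Q^+$. Call a positive semidefinite matrix $M$ \emph{admissible} if its range contains that of $A_q$ and $x^\top Mx\le\|x\|_{Q^+}^2$ for all $x$. Define
\[
\phi(q)=\inf_{M\text{ admissible}}\log\frac{\det(M+A_q/\gamma^2)}{\det M},
\]
with determinants and inverses taken on the range of $M$. If $|Q^+|\le m+1$, then taking $M$ to be the average of $pp^\top$ over $Q^+$ shows that $0\le\phi(q)\le L-1$.

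Each point has an integer label, which is $L$ on arrival. After appending the new point, we compute all values $\phi(q)$. If $\lfloor\phi(q)\rfloor$ is smaller than the label of $q$, it becomes the new label, and $q$ is \emph{flagged} for this step. We then scan from oldest to youngest. A flagged point $q$ is dropped if an older point $q'$ that has not been dropped satisfies $q-q'\in\eps K(Q^+)$, and $q'$ is then its successor.

\paragraph{Chains.}
Since $\phi$ is nondecreasing from oldest to youngest, so are the labels. A successor therefore has a label no larger than that of the dropped point, and its label must decrease before it is dropped in turn. Dropped points have labels in $\{0,\dots,L-1\}$, so chains have at most $L$ steps. If $X$ is the set of points seen so far, this gives $\|x\|_X\le\|x\|_Q+L\eps\|x\|_X$, that is,
\begin{equation}\label{eq:hull}
(1-\theta)K(X)\subseteq K(Q).
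\end{equation}

\paragraph{Size.}
Assume inductively that $|Q^+|\le m+1$ at all steps so far, so that every point was flagged on arrival. We claim that any two surviving points $q',q$ satisfy $v:=q-q'\notin\gamma K(Q^+)$. A volume packing argument in the span of $Q^+$ then gives $|Q|\le(1+2/\gamma)^D$, and so $|Q|\le m$.

Let $q$ be the younger point, and suppose that $v\in\gamma K(Q^+)$. Then $q$ is not flagged now, as otherwise it would be dropped. Let $Q_0^+$, $A_0$ and $\phi_0$ be the list, the matrix $A_q$ and the value $\phi(q)$ at the last step in which $q$ was flagged. Both points survived that step, so $v\notin\eps K(Q_0^+)$. Let $M$ be admissible at that step. Its ellipsoid lies in $K(Q_0^+)$, and $A_0\succeq vv^\top/2$. Therefore
\[
v^\top M^{-1}v\ge\eps^2,\qquad v^\top(M+A_0/\gamma^2)^{-1}v\le2\gamma^2.
\]
Let $M'=M+\theta vv^\top/\gamma^2$. By the matrix determinant lemma and $\theta\eps^2/\gamma^2=32$,
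\[
\frac{\det(M'+A_0/\gamma^2)}{\det M'}\le\frac{1+2\theta}{1+32}\cdot\frac{\det(M+A_0/\gamma^2)}{\det M}\le\frac1{16}\cdot\frac{\det(M+A_0/\gamma^2)}{\det M}.
\]
The current $A_q$ satisfies $A_q\preceq A_0$. By \eqref{eq:hull} at the previous step, $(1-\theta)^2x^\top Mx\le\|x\|_{Q^+}^2$, and by assumption $\ip{v,x}^2/\gamma^2\le\|x\|_{Q^+}^2$. Hence $(1-\theta)^3M'$ is admissible now. This scaling increases the ratio of determinants by a factor of at most $(1-\theta)^{-3D}\le8$. So $\phi(q)\le\phi_0-1$. The label of $q$ was $\lfloor\phi_0\rfloor$, so $q$ is flagged now, which is a contradiction.
\end{proof}

\subsection{Recursion on Blocks of Coordinates}

\begin{Theorem}\label{thm:blocks}
For $2\le D\le d$, a deterministic one-pass algorithm of size $d^2D^{O(D)}$ maintains an $\ell_\infty$ coreset of distortion $D^{O(d/D)}$ for any real matrix.
\end{Theorem}
\begin{proof}
Split the coordinates into $k=\lceil d/D\rceil$ blocks of size at most $D$. Let $V_j$ be the subspace on which the first $j$ blocks vanish. Level $j\in[k]$ receives a stream $X_j$ of points of $V_{j-1}$, where $X_1$ is the input. It keeps a list $Q_j$ of these points by applying Lemma \ref{lem:net} to their $j$th blocks. Each point is represented by at most $d+1$ signed input rows whose convex hull contains it. Let $R$ be the set of rows in all current representations.

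Suppose that level $j$ drops $q$ with successor $q'$. There is $y\in K(Q_j^+)$ such that
\[
r=q-q'-\eps y\in V_j\cap3K(R).
\]
Write $r/3$ as a convex combination of vertices of the polytope $K(R)\cap V_j$, and send these vertices to level $j+1$. To represent such a vertex $z$, let $F$ be the smallest face of $K(R)$ that contains it. Then $F\cap V_j=\{z\}$, since otherwise $z$ would be interior to a segment in $K(R)\cap V_j$. By Carath\'eodory's theorem, $z$ is in the convex hull of at most $d+1$ vertices of $F$. These signed rows determine $z$, as the only point of $V_j$ in their hull. So no real coefficients are stored, and the size is $O(kmd)$.

Follow a point of $X_j$ along its chain of at most $L$ successors. Each step contributes one term $\eps y$ and one residual $r$, so
\[
\|x\|_{X_j}\le\|x\|_{Q_j}+L\eps\|x\|_{X_j}+3L\|x\|_{X_{j+1}}.
\]
Since $L\eps\le1/2$ and $Q_j\subseteq K(R)$, we get $\|x\|_{X_j}\le2\|x\|_R+6L\|x\|_{X_{j+1}}$. Finally $X_{k+1}\subseteq V_k=\{0\}$, so $\|\bfA x\|_\infty\le(6L)^k\|x\|_R$.
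\end{proof}

Taking $D=\Theta(\log s/\log\log s)$ proves the upper bound in Theorem \ref{thm:long}. We also obtain an exponential separation between one and two passes.

\begin{Corollary}[Two Passes]\label{cor:two}
A deterministic two-pass algorithm of size $O(d^2)$ computes an $\ell_\infty$ coreset of distortion $2\sqrt d$ for any real matrix.
\end{Corollary}
\begin{proof}
In the first pass, use $D=2$ to get a coreset of distortion $\Delta=2^{O(d)}$, and let $B$ be a maximum volume basis of it. All rows lie in $P(\Delta B)$. In the second pass, apply Lemma \ref{lem:local} with the basis $\Delta B$ and $\eps=1/\Delta$, and output $S\cup B$.
\end{proof}

\section{Polynomial Space for Every Finite Encoding}

In this section we prove Theorem \ref{thm:finite}. Let $K_t=K(\{a_1,\dots,a_t\})$, and set
\[
\Delta=2\sqrt d,\quad\Gamma=d\Delta,\quad\Lambda=d\Delta\Gamma,\quad\eps=\frac1{2\Delta\Lambda},\quad\delta=\frac1{8d},\quad J=\lceil\log n\rceil+1,\quad\eta=\frac1{8(J/\delta+2)}.
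\]
A \emph{hypothesis} is a body $dK(T)$ with $T\subseteq U$ and $|T|\le d$. The set $\mathcal H$ of hypotheses satisfies $\log|\mathcal H|=O(bd)$. A vector $a$ \emph{refutes} $H$ if $a\notin\Gamma H$.

\subsection{The Algorithm}

The memory is a rooted tree of depth at most $J$. Nodes are \emph{open} or \emph{closed}, and the open nodes form a path from the root. A non-root node $v$ stores the following:
\begin{itemize}
\item a \emph{snapshot} $C_v$ and a \emph{forecast} $B_v$, each consisting of at most $d$ elements of $U$;
\item the set $S_v$ of a copy of Lemma \ref{lem:local} run with $B_v$ and $\eps$, and the number of rows this copy has received;
\item at most one \emph{loose} row, and a bit saying whether $v$ is \emph{settled}.
\end{itemize}
The coreset $R$ consists of all sets $S_v$ and all loose rows.

We associate sets of hypotheses with the nodes. Let $Z_{\mathrm{root}}=\mathcal H$, and for a node $v$ with parent $u$ let
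\[
Y_v=\{H\in Z_u:C_v\subseteq H\},\qquad Z_v=\{H\in Y_v:\text{some element of $B_v$ refutes }H\}.
\]
Thus the descendants of $v$ consult only hypotheses under which the forecast of $v$ is too large. The \emph{weight} of $H$ is $w(H)=(1+\eta)^k$, where $k$ is the number of closed nodes $v$ currently stored with $H\in Y_v$. These sets and weights are determined by the memory and are not stored.

A new node $v$ is open and unsettled, and $C_v$ is a maximum volume basis of $R$. Let $w_v$ denote the weights when $v$ is created, and let $m_v=w_v(Y_v)$. The forecast $B_v$ is a maximum volume basis of
\[
\bigl\{a\in U:\ w_v(\{H\in Y_v:a\text{ refutes }H\})\le\delta m_v\bigr\}.
\]
A row $a$ is processed in three steps. Whenever we close a node, we first close its open descendants from the bottom up.
\begin{enumerate}
\item Start at the root and repeatedly move to the open child $v$, creating it if there is none.
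\begin{itemize}
\item If $a\notin P(B_v)$, then $v$ is \emph{surprised}. Store $a$ as its loose row, close $v$, and end the walk.
\item Otherwise $v$ \emph{accepts} $a$ and passes it to its copy of Lemma \ref{lem:local}. If $v$ is settled, end the walk. If $v$ has depth $J$, store $a$ as its loose row and end the walk.
\end{itemize}
\item Close every open node of depth $j\ge1$ that has accepted $2^{J-j}$ rows.
\item While some unsettled node $v$ of depth $1\le j<J$ has $B_v\subseteq\Lambda K(R)$, mark it as settled and delete all of its descendants.
\end{enumerate}

\subsection{Correctness}

\begin{Lemma}\label{lem:correct}
After $t$ rows, each row is either loose or was accepted by exactly one stored settled node, and not both. Furthermore, $K_t\subseteq\Delta K(R)$.
\end{Lemma}
\begin{proof}
The first claim holds for a row when its walk ends. It is preserved in Step 3, because a row that reached a descendant of $v$ was accepted by $v$.

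A settled node $v$ has $B_v\subseteq\Lambda K_t$, since $R$ always consists of input rows. By Lemma \ref{lem:local}, a row $a$ accepted by $v$ satisfies
\[
|\ip{a,x}|\le\Delta\max\{\|x\|_{S_v},\eps\|x\|_{B_v}\}\le\max\Bigl\{\Delta\|x\|_R,\ \tfrac12\max_{i\le t}|\ip{a_i,x}|\Bigr\}.
\]
Loose rows satisfy the same bound. Applying it to a row that maximizes $|\ip{a_i,x}|$ proves the second claim.
\end{proof}

\subsection{Space Complexity}

We show that the total weight stays bounded, while one hypothesis gains from every stored closed node.

\begin{Lemma}\label{lem:weight}
At all times, $w(\mathcal H)\le2|\mathcal H|$.
\end{Lemma}
\begin{proof}
Deleting nodes can only decrease weights. Closing a node $u$ increases the total weight by $\eta w(Y_u)$, which we call the \emph{gain} of $u$. Consider the tree of all nodes ever created, and let $I_v$ be the total gain of the proper descendants of $v$. We prove from the bottom up that
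\begin{equation}\label{eq:gain}
I_v\le w_v(Z_v).
\end{equation}
At the root, where all initial weights are $1$, this gives the lemma.

While $v$ is open, only its descendants close. So if $W=w_v(Z_v)+I_v$, then
\begin{equation}\label{eq:peak}
\sum_{H\in Z_v}\bigl(\text{largest weight of $H$ while $v$ is open}\bigr)\le W.
\end{equation}
In particular, $m_u\le W$ for each child $u$ of $v$. For a proper descendant $u$, the choice of $B_u$ gives $w_u(Z_u)\le d\delta m_u=m_u/8$. By induction $I_u\le m_u/8$. Hence the gain of $u$ is at most $2\eta m_u$, and each child $u'$ of $u$ has $m_{u'}\le m_u/4$. Let $\Sigma$ be the sum of $m_u$ over the proper descendants of $v$. We bound it in two parts.

\emph{Nodes that are never surprised.} Such a node accepts at least one row, and it either reaches the capacity of Step 2 or is the last child of its parent. A parent has twice the capacity of a child, so it has at most two such children. These nodes therefore contribute at most $2W+\Sigma/2$.

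\emph{Surprised nodes.} Suppose that $a$ surprises $u$, and let $E_u\subseteq Y_u\subseteq Z_v$ be the set of hypotheses in $Y_u$ that $a$ refutes. Since $a\notin P(B_u)$, the choice of $B_u$ and \eqref{eq:basis} give $w_u(E_u)>\delta m_u$. For any node $u'$ created later, Lemma \ref{lem:correct} and \eqref{eq:basis} give $a\in\Gamma K(C_{u'})$. So $a$ refutes no member of $Y_{u'}$, even if $a$ has been forgotten by then. Nodes of equal depth are open at disjoint times, so their sets $E_u$ are disjoint. By \eqref{eq:peak}, the surprised nodes of each depth contribute at most $W/\delta$.

Together these bounds give $\Sigma\le2(J/\delta+2)W$. Thus $I_v\le2\eta\Sigma\le W/2$, which is \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The distortion is given by Lemma \ref{lem:correct}. After $t$ rows, let $T$ be a maximum volume basis of $a_1,\dots,a_t$ and let $H^*=dK(T)$. Then $K_t\subseteq H^*\subseteq dK_t$, so $H^*$ contains every snapshot. A non-root node $u$ with a stored child failed the test of Step 3, so
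\[
B_u\not\subseteq\Lambda K(R),\qquad\text{while}\qquad\Lambda K(R)\supseteq d\Gamma K_t\supseteq\Gamma H^*.
\]
Thus an element of $B_u$ refutes $H^*$. By induction on the depth, $H^*\in Y_v$ for every stored non-root node $v$. If $k$ closed nodes are stored, then Lemma \ref{lem:weight} gives $(1+\eta)^k\le2|\mathcal H|$, and so $k=O(bd^2\log n)$. At most $J+1$ nodes are open. Each node stores $O(d\log(d/\eps))=O(d\log d)$ elements of $U$ and $O(\log n)$ further bits.
\end{proof}

The same tree reduces other problems to the case of small integers.

\begin{Corollary}\label{cor:lp}
For constant $2<p<\infty$ and rows from $U$, there is a deterministic one-pass $\ell_p$ subspace sketch with distortion $O((d\log n)^{1/2-1/p})$ that uses $\poly(d,b,\log n)$ bits.
\end{Corollary}
\begin{proof}
For integer matrices with entries bounded by $\poly(n)$, \cite{WY22} achieve this distortion deterministically with $O(d^2\log n)$ bits. Let each node $v$ write its accepted rows in the basis $B_v$, round the coefficients to multiples of $1/(4nd\Lambda)$, and run that algorithm on the resulting integers. If $v$ is settled then $B_v\subseteq\Lambda K_n$, so rounding changes $\ip{a,x}$ by at most $\|\bfA x\|_\infty/(4n)$. By Lemma \ref{lem:correct}, the settled nodes and the loose rows partition the stream. The rounded rows and the loose rows thus preserve $\|\bfA x\|_p$ up to a factor of $1\pm1/4$. We output $4/3$ times the $\ell_p$ norm of the estimates from the settled nodes and the exact values of the loose rows.
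\end{proof}

\begin{Remark}
A polynomial dependence on $b$ is necessary, even when a stored input row costs one unit. For $h=2$ and $n=N^2$, the rows of Lemma \ref{lem:realize} take at most $N^{N+2}$ values, so $b=O(N\log N)$. By Theorem \ref{thm:master}, distortion $o(d/\log b)$ then requires size $\Omega(b/\log^2b)$.
\end{Remark}

\begin{thebibliography}{WWXZ26}
\small
\bibitem[ACH+13]{ACH+13} P. K. Agarwal, G. Cormode, Z. Huang, J. M. Phillips, Z. Wei, and K. Yi. Mergeable summaries. \emph{ACM Trans. Database Syst.}, 2013.
\bibitem[AHV04]{AHV04} P. K. Agarwal, S. Har-Peled, and K. R. Varadarajan. Approximating extent measures of points. \emph{J. ACM}, 2004.
\bibitem[AS15]{AS15} P. K. Agarwal and R. Sharathkumar. Streaming algorithms for extent problems in high dimensions. \emph{Algorithmica}, 2015.
\bibitem[CDW18]{CDW18} G. Cormode, C. Dickens, and D. P. Woodruff. Leveraging well-conditioned bases: streaming and distributed summaries in Minkowski $p$-norms. In \emph{ICML}, 2018.
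\bibitem[Cha06]{Cha06} T. M. Chan. Faster core-set constructions and data-stream algorithms in fixed dimensions. \emph{Comput. Geom.}, 2006.
\bibitem[CP15]{CP15} M. B. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. In \emph{STOC}, 2015.
\bibitem[EKM+24]{EKM+24} H. Esfandiari, P. Kacham, V. Mirrokni, D. P. Woodruff, and P. Zhong. High-dimensional geometric streaming for nearly low rank data. arXiv:2406.02910, 2024.
\bibitem[FMS+10]{FMS+10} J. Feldman, S. Muthukrishnan, A. Sidiropoulos, C. Stein, and Z. Svitkina. On distributing symmetric streaming computations. \emph{ACM Trans. Algorithms}, 2010.
\bibitem[FSSW97]{FSSW97} Y. Freund, R. E. Schapire, Y. Singer, and M. K. Warmuth. Using and combining predictors that specialize. In \emph{STOC}, 1997.
\bibitem[GHM26]{GHM26} J. Giliberti, M. Hajiaghayi, and M. Monemizadeh. Minimum enclosing balls in high dimensions: optimal approximation across models. arXiv:2612.12054, 2026.
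\bibitem[IMOR20]{IMOR20} P. Indyk, S. Mahabadi, S. Oveis Gharan, and A. Rezaei. Composable core-sets for determinant maximization problems via spectral spanners. In \emph{SODA}, 2020.
\bibitem[Kha96]{Kha96} L. G. Khachiyan. Rounding of polytopes in the real number model of computation. \emph{Math. Oper. Res.}, 1996.
\bibitem[KNR99]{KNR99} I. Kremer, N. Nisan, and D. Ron. On randomized one-round communication complexity. \emph{Comput. Complexity}, 1999.
\bibitem[LWW21]{LWW21} Y. Li, R. Wang, and D. P. Woodruff. Tight bounds for the subspace sketch problem with applications. \emph{SIAM J. Comput.}, 2021.
\bibitem[MMO22]{MMO22} Y. Makarychev, N. S. Manoj, and M. Ovsiankin. Streaming algorithms for ellipsoidal approximation of convex polytopes. In \emph{COLT}, 2022.
\bibitem[MMO24]{MMO24} Y. Makarychev, N. S. Manoj, and M. Ovsiankin. Near-optimal streaming ellipsoidal rounding for general convex polytopes. In \emph{STOC}, 2024. arXiv:2311.09460.
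\bibitem[WWXZ26]{WWXZ26} L. Wang, D. P. Woodruff, S. Xie, and S. Zhou. Space-optimal streaming algorithms via efficient encodings. arXiv:2611.40650, 2026.
\bibitem[WY22]{WY22} D. P. Woodruff and T. Yasuda. High-dimensional geometric streaming in polynomial space. In \emph{FOCS}, 2022. arXiv:2204.03790.
\end{thebibliography}

\end{document}
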